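\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BB}{\mathbb B}
\newcommand{\EE}{\mathcal E}
\newcommand{\CC}{\mathcal C}
\newcommand{\VV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dis}{\mathrm{dis}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\ }

\title{Very nonlinear sigma models without Reflection Positivity:\\
the first-order transition and uniqueness above it.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} We consider $n$-vector models on $\Z^d$, $d,n\ge2$,
with a narrow potential well and arbitrary ferromagnetic couplings of finite
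range. We prove that they have a first-order transition in temperature. At
all higher temperatures the Gibbs measure is unique, the pressure is analytic
and the correlation length is uniformly bounded. At the transition there is
exactly one disordered phase. In place of chessboard estimates we use a
rearrangement inequality and an entropy inequality.

\section{Introduction}

The symmetry of a lattice model does not determine the order of its phase
transition. Domany, Schick and Swendsen \cite{DSS} observed numerically that
the transition of the planar $XY$ model becomes first-order when the cosine
potential is replaced by a narrow well. Bl\"ote, Guo and Hilhorst \cite{BGH}
found a first-order transition for Heisenberg spins with such a well. Van Enter
and Shlosman \cite{ES1,ES2,ES3} proved that these transitions occur, by
adapting the Reflection Positivity (RP) argument of Koteck\'y and Shlosman
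\cite{KS} for the large-$q$ Potts model. Biskup and Koteck\'y \cite{BK} then
showed, again by RP, that no ergodic state has an energy well inside the jump.

As both \cite{ES3} and \cite{BK} point out, this approach has two limitations.

\begin{itemize}
\item The couplings must be reflection positive. A general finite-range
perturbation of the couplings is not allowed, however small it is.

\item It does not count the phases. In particular it leaves open whether the
Gibbs measure is unique at all temperatures above the transition, and whether
the disordered state has exponentially decaying correlations when the
transition is reached.
\end{itemize}

For the Potts model much more is known, through Pirogov-Sinai theory
\cite{Mar,LMMRS}. That theory, including its continuous-spin version \cite{DZ},
needs a convergent expansion for each of the competing phases. With a rotation
symmetry the ordered phase may be massless, and then such an expansion is not
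available.

Below we remove the first limitation, and we remove the second one on the
disordered side of the transition. The latter result is, to our knowledge, new
also for nearest-neighbour models. The main point is a bound on the partition
function of an ordered region \emph{of arbitrary shape}, whose proof needs no
information on correlations.

\section{Notation and some background}

The spins $\sigma_x$, $x\in\Z^d$, take values in the unit sphere of
$\mathbb R^n$, where $d,n\ge2$. We write $\theta(s,s')$ for the angle between
two unit vectors, and $\nu_0$ for the uniform probability measure. A field
$h\in[0,h_0]$ in a fixed direction $o$ is included in the a priori probability
measure $\nu(ds)\propto e^{h\,s\cdot o}\nu_0(ds)$.

The couplings $J_g=J_{-g}\ge0$, $g\in\Z^d\setminus\{0\}$, have finite support,
are positive on the coordinate vectors, and are normalised by $\sum_gJ_g=2$. A
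\emph{bond} is a pair $b=\{x,y\}$ with $J_b:=J_{x-y}>0$. Adjacency and
connectedness refer to the graph of bonds, and distances to the supremum norm.
Let $R$ be the largest length of a bond, and $j=\min_bJ_b$. For
$\Lambda\subset\Z^d$, let $\BB(\Lambda)$ be the set of bonds inside $\Lambda$
and $\partial\Lambda$ the set of sites of $\Lambda$ adjacent to $\Lambda^c$.
Put $\Lambda^\circ=\Lambda\setminus\partial\Lambda$ and
$B_L=[-L,L]^d\cap\Z^d$. A finite set is \emph{simple} if its complement is
connected.

A \emph{well of width $\eps$} is a non-increasing function
$\phi:[0,\pi]\to[0,1]$ with
\begin{equation}\label{well}
\phi(\theta)\ge1-\theta/\eps,\qquad
\int\phi(\theta(s,o))\,\nu_0(ds)\le A\,\eps^{n-1},
\end{equation}
where $A$ is a fixed constant. The square well $\phi=1_{\{\theta<\eps\}}$ of
\cite{AC,ES3} is an example. So is the potential
$\phi=(\frac12(1+\cos\theta))^p$ of \cite{DSS,BGH}, with $\eps=2/\sqrt p$,
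because $1-p\theta^2/4\le\phi\le e^{-p\theta^2/4}$. Our large parameter is
\[
\lambda=(n-1)\log(1/\eps).
\]
The constants $c,C>0$ depend only on $d,n,J,A,h_0$ and may change from line to
line. We always take $\lambda$ large in terms of them.

With $\phi_b=\phi(\theta(\sigma_x,\sigma_y))$, the Hamiltonian with free
boundary conditions and its partition function are
\[
H^\Lambda=-\sum_{b\in\BB(\Lambda)}J_b\phi_b,\qquad
Z(\Lambda)=\int e^{-\beta H^\Lambda}d\nu^\Lambda .
\]
We call $P_\Lambda$ the corresponding Gibbs measure. The pressure
$\psi(\beta)=\lim|B_L|^{-1}\log Z(B_L)$ is convex and non-negative. For a
translation-invariant measure $\mu$ put
\[
\EE(\mu)=\tfrac12\sum_gJ_g\,\mu(\phi_{\{0,g\}})\in[0,1],\qquad
\Ent(\Lambda)=-\mu\Big(\log\frac{d\mu_\Lambda}{d\nu^\Lambda}\Big)\le0,
\]
and $s(\mu)=\lim\Ent(B_L)/|B_L|$. We use the following facts from
\cite[Chapters 14--16]{Geo}. The translation-invariant Gibbs measures at
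$\beta$ are mixtures of ergodic ones, they satisfy
$s(\mu)+\beta\EE(\mu)=\psi(\beta)$, and their values of $\EE$ fill the interval
$[\psi'_-(\beta),\psi'_+(\beta)]$. Moreover $\Ent$ is subadditive, and
\begin{equation}\label{shearer}
\Ent(\Lambda)\ge s(\mu)|\Lambda|\qquad\text{for every finite }\Lambda .
\end{equation}
This is a form of Shearer's inequality \cite{CGFS}. Indeed, the chain rule in
lexicographic order writes $\Ent(\Lambda)$ as a sum of $|\Lambda|$ conditional
entropies. Each is at least the entropy of a spin given its whole lexicographic
past, which equals $s(\mu)$.

\step{Bond variables.}
Following Edwards and Sokal \cite{EdS}, write $e^{\beta J_b\phi_b}=1+v_b$.
Given the spins, declare the bonds \emph{open} independently with
probabilities $v_b/(1+v_b)$, and let $\omega$ be the set of open bonds. We keep
the names $\mu$ and $P_\Lambda$ for the joint laws. Then $Z(\Lambda)$ is the sum
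over $\omega\subset\BB(\Lambda)$ of the \emph{weights}
$\int\prod_{b\in\omega}v_b\,d\nu^\Lambda$. In finite volume all bonds outside
$\BB(\Lambda)$ count as closed. A \emph{cluster} is a connected component of
$\omega$, possibly a single site. A site is \emph{full} if all its bonds are
open, \emph{empty} if all are closed, and \emph{mixed} otherwise. For any Gibbs
measure $\mu$ and any cube $B$,
\begin{equation}\label{compare}
\text{the $\mu$-law of }(\sigma_B,\ \omega\cap\BB(B))
\text{ has density at most $e^{2\beta|\partial B|}$ relative to }P_B .
\end{equation}

\step{Hulls.}
For a finite connected set $S$ with $|S|\ge2$, its \emph{hull} $V(S)$ is the
complement of the infinite component of $S^c$. A hull is connected and simple,
and $\partial V(S)\subset S$. The sets $V(S)^\circ$ and $V(S)\setminus S$ are
simple too, and a simple set contains the hulls of its connected subsets. If
$S$ and $S'$ are disjoint, their hulls are disjoint, or
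$V(S')\subset V(S)\setminus S$, or the same holds with $S,S'$ exchanged.

If $D$ and $D^c$ are both connected, then $\partial D$ is
\emph{$R$-connected}: it cannot be split into two non-empty parts at distance
larger than $R$. Here is the argument of Tim\'ar \cite{Tim}. Such a splitting
divides the bonds leaving $D$ into two classes, and some cycle contains exactly
one bond of each class. This cycle is a sum modulo $2$ of cycles of diameter at
most $R$. One of them has an odd number of bonds in the first class. It must
then have a bond in the second class, which is impossible.

A hull $V$ is determined by $\partial V$, and therefore
\begin{equation}\label{geom}
\diam V+1\le R|\partial V|,\quad |V|\le(\diam V+1)|\partial V|,\quad
\#\{V\ni0:|\partial V|=m\}\le C^m .
\end{equation}
Two hulls are \emph{compatible} if they are disjoint, or $V'\subset V^\circ$,
or $V\subset V'^\circ$. This is the case whenever
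$\dist(\partial V,\partial V')>R$. Indeed, the $R$-connected set $\partial V'$
then lies in $V^\circ$ or in $V^c$, and likewise with $V,V'$ exchanged. If
$\partial V'\subset V^\circ$, then $V'\subset V^\circ$. If each boundary lies
outside the other hull, then $V\cap V'$ has no boundary and is empty.

Let $w(S)$ be the total weight of the connected graphs with vertex set $S$, and
set
\[
z(V)=\sum_{S:\,V(S)=V}w(S)\,Z(V\setminus S),\qquad K(V)=\frac{z(V)}{Z(V^\circ)} .
\]
For finite $D$, let $Z^*(D)$ be the total weight of those
$\omega\subset\BB(D)$ whose clusters have their hulls in $D$. For simple $D$
this is $Z(D)$. Decomposing according to the maximal hulls, and iterating, we
get
\begin{equation}\label{polymer}
Z^*(D)=\sum_{\substack{V_1,\dots,V_m\subset D\\ \text{disjoint}}}\prod_iz(V_i)
=\sum_{\substack{V_1,\dots,V_m\subset D\\ \text{compatible}}}\prod_iK(V_i)
=:\Xi(D;K),
\end{equation}
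where the sums are over unordered families.

\step{The cluster expansion.}
Suppose that some complex weights satisfy $|K(V)|\le e^{-\tau|\partial V|}$,
with $\tau$ large. By the facts above, the Koteck\'y-Preiss theorem (\cite{KP},
\cite[Theorem 5.4]{FV}) applies to the weights $|K(V)|e^{\tau|\partial V|/2}$.
It gives $\Xi(D;K)\ne0$ and
\begin{equation}\label{mayer}
\log\Xi(D;K)=\sum_{\CC\subset D}\Phi(\CC),\qquad
\sum_{\CC\ni x}|\Phi(\CC)|\,e^{\tau\|\CC\|/2}\le1 .
\end{equation}
A \emph{Mayer term} $\CC$ is a finite multiset of hulls with a connected
incompatibility graph. The number $\Phi(\CC)$ is a combinatorial constant times
the product of their weights, and $\|\CC\|=\sum_{V\in\CC}|\partial V|$. In set
relations $\CC$ stands for the union of its hulls, which is connected and has
diameter at most $R\|\CC\|$. For translation-invariant weights it follows that
\begin{equation}\label{surface}
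\big|\log\Xi(D;K)-\psi_K|D|\big|\le|\partial D|,\qquad
\psi_K=\sum_{\CC\ni0}\frac{\Phi(\CC)}{|\CC|}.
\end{equation}
If $K$ vanishes on all hulls with $|\partial V|<m$, then
$|\psi_K|\le e^{-\tau m/2}$.

\section{Results and proofs}

\begin{theorem}
Fix $d,n\ge2$, $J$, $A$ and $h_0$. There are $\eps_0,c,C>0$ such that for
every well of width $\eps<\eps_0$ and every $h\in[0,h_0]$ there is a number
$\beta_t$, with $|\beta_t-\lambda|\le C\log\lambda$, for which the following
holds. Call a translation-invariant measure \emph{ordered} if
$\EE(\mu)\ge1-C\lambda^{-1}\log\lambda$.
\begin{itemize}
\item[(a)] For $\beta\le\beta_t$ the measures $P_{B_L}$ converge to an ergodic
Gibbs measure $\mu^\dis_\beta$, with $\EE(\mu^\dis_\beta)\le\eps^c$. If $f,f'$
are bounded functions of the spins in finite sets $I,I'$, then
\[
|\mu^\dis_\beta(ff')-\mu^\dis_\beta(f)\mu^\dis_\beta(f')|
\le C\|f\|_\infty\|f'\|_\infty(|I|+|I'|)\,\eps^{c\dist(I,I')} .
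\]
\item[(b)] For $\beta<\beta_t$ there is no other Gibbs measure, translation
invariant or not. Expectations of local functions in $B_L$ converge
exponentially fast in $L$, uniformly in the boundary condition. The pressure is
analytic on $(0,\beta_t)$.
\item[(c)] At $\beta_t$ there is an ordered ergodic Gibbs measure, and every
ergodic Gibbs measure other than $\mu^\dis_{\beta_t}$ is ordered. In
particular $\psi'$ jumps at $\beta_t$ by at least
$1-C\lambda^{-1}\log\lambda-\eps^c$.
\item[(d)] For $\beta>\beta_t$ every translation-invariant Gibbs measure is
ordered.
\end{itemize}
\end{theorem}

The theorem of \cite{ES3} is the coexistence statement for the square well with
$d=n=2$, $h=0$ and nearest-neighbour bonds. In that case $J_b=\frac12$, so our
$\beta$ is twice theirs.

\step{Remarks about the proof.}
A contour costs about $\lambda$ per site. So a Peierls estimate is within reach
if an ordered region has at most the weight predicted by the true pressure, up
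to $o(\lambda)$ per boundary site. This is Proposition \ref{key}. To prove it
we bound the partition function of the \emph{complement} of the region from
below, which (\ref{shearer}) does for any shape. A rearrangement inequality
lets us pass to constant boundary conditions, and then the region and its
complement can be glued together cheaply.

The argument needs a nearly ordered Gibbs measure as input, so we work at the
smallest $\beta$ for which one exists (Steps 1--3). There we expand the
disordered phase only, and obtain the jump (Steps 4--6). A monotonicity
property then carries the estimates to all smaller $\beta$ (Steps 7--9).

\step{Step 1. Rough bounds and the choice of $\beta_t$.}
Put $\chi_x=\frac12\sum_{b\ni x,\ b\text{ closed}}J_b$ and
$\chi(S)=\sum_{x\in S}\chi_x$. Let $S$ be a finite cluster. For each $g$ there
is an $x\in S$ with $x+g\notin S$. If $|S|\ge2$, then $S$ meets two different
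lines parallel to some coordinate vector $g$, because $d\ge2$. For $\pm g$
there are then at least two such $x$, so $\chi(S)\ge1+j$. Thus
\begin{equation}\label{chi}
\chi(S)=1\ \text{ if }|S|=1,\qquad
\chi(S)-1\ge\tfrac j{1+j}\,\chi(S)\ \text{ if }|S|\ge2 .
\end{equation}
The convexity of $\sinh$ gives
$v_b\,e^{\beta J_b(1-\phi_b)/2}\le e^{\beta J_b}\phi_b$. If a finite graph
$(X,\omega)$ has $\kappa$ components, integration along a spanning forest and
(\ref{well}) give
\begin{equation}\label{forest}
\int\prod_{b\in\omega}\phi_b\,d\nu^X\le(Ce^{-\lambda})^{|X|-\kappa}.
\end{equation}
The open bonds of a cluster $S$ have total coupling $|S|-\chi(S)$, and
\[
\beta(|S|-\chi(S))-\lambda(|S|-1)=(\beta-\lambda)(|S|-\chi(S))-\lambda(\chi(S)-1).
\]
A mixed site has $\chi_x\ge j/2$. So, if $\omega\subset\BB(\Lambda)$ has
$M(\omega)$ mixed sites,
\begin{equation}\label{rough}
\int\prod_{b\in\omega}v_b\,e^{\beta J_b(1-\phi_b)/2}\,d\nu^\Lambda
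\le\exp\{(C+(\beta-\lambda)_+)|\Lambda|-c\lambda M(\omega)\}.
\end{equation}

Let $G$ be the spherical cap of radius $\eps/\lambda$ about $o$. Then
$\nu(G)\ge e^{-\lambda-C\log\lambda}$, and $\phi_b\ge1-2/\lambda$ if both spins
of $b$ are in $G$. For a lower bound on $\psi$ we put all spins in $G$. For an
upper bound we sum (\ref{rough}) over the at most $C^{|\Lambda|}$
configurations. This yields
\begin{equation}\label{press}
(\beta-\lambda)_+-C\log\lambda\le\psi(\beta)\le(\beta-\lambda)_++C,
\qquad 0\le\beta\le2\lambda .
\end{equation}
Now define
\[
\delta=\lambda^{-1/2},\qquad \beta_t=\inf\{\beta\ge0:\psi'_+(\beta)\ge1-\delta\}.
\]
If $\beta_t<\lambda$, then $(1-\delta)(\lambda-\beta_t)\le\psi(\lambda)\le C$.
If $\lambda<\beta<\min(\beta_t,2\lambda)$, then
\begin{equation}\label{locate}
\beta-\lambda-C\log\lambda\le\psi(\beta)\le C+(1-\delta)(\beta-\lambda).
\end{equation}
Hence $|\beta_t-\lambda|\le C\lambda^{1/2}\log\lambda$. By convexity,
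$\psi'_-(\beta_t)\le1-\delta\le\psi'_+(\beta_t)$.

\emph{In Steps 2--6 we take $\beta=\beta_t$ and write $\psi=\psi(\beta_t)$.}

\step{Step 2. Constant boundary conditions.}
For a configuration $\eta$ outside a finite set $\Lambda$, let
\[
Q(\Lambda|\eta)=\int\prod_{b\cap\Lambda\ne\emptyset}e^{-\beta J_b(1-\phi_b)}\,d\nu^\Lambda,
\]
and write $Q(\Lambda)$ when $\eta\equiv o$. For large cubes,
$\log Q(B)=(\psi-\beta)|B|+o(|B|)$.

The next lemma is a case of the spherical rearrangement inequality for multiple
integrals \cite{BS,Mor}. We include its proof, by the polarisation method of
\cite{BT}. The Ising variables in it are those of Wolff \cite{Wol}.

\begin{lemma}\label{flat}
Let $\eta_1,\dots,\eta_m$ be unit vectors. Consider a finite product of
factors, each a bounded, non-negative, non-increasing function of one of the
angles $\theta(\sigma_x,\sigma_y)$, $\theta(\sigma_x,\eta_i)$,
$\theta(\sigma_x,o)$. Its integral with respect to $\nu^\Lambda$ is maximal at
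$\eta_1=\dots=\eta_m=o$. In particular $Q(\Lambda|\eta)\le Q(\Lambda)$.
\end{lemma}

\begin{proof}
The field is a factor of the allowed kind, so we may take $\nu=\nu_0$. Let $u$
be a unit vector with $u\cdot o>0$, and $T$ the reflection in $u^\perp$.
Describe a unit vector by its representative $\xi$ in the hemisphere
$\{\xi\cdot u\ge0\}$ and by a sign, which is $+$ for $\xi$ and $-$ for $T\xi$.
Since $\theta(\xi,\xi')\le\theta(\xi,T\xi')$, each factor has the form
$a+a'ss'$. Here $s,s'$ are the two signs, and $a\ge a'\ge0$ depend only on the
representatives. Summing over the signs of the $\sigma_x$ leaves a polynomial
with non-negative coefficients in the signs of the $\eta_i$. So the integral
does not decrease when all $\eta_i$ are replaced by their representatives.

A monotone function has countably many discontinuities, so the integral is
continuous in $\eta$ by dominated convergence. Among its maximisers choose one
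for which $\sum_i\eta_i\cdot o$ is largest. If $\eta_i\ne o$, take $u$
proportional to $o-\eta_i$. The replacement above moves $\eta_i$ to $o$ and
lowers no $\eta_{i'}\cdot o$, which is a contradiction.
\end{proof}

\begin{lemma}\label{glue}
For finite $X\subset\Lambda$ we have
$Q(\Lambda)\ge e^{-(\lambda+C\log\lambda)|X|}\,Q(\Lambda\setminus X)$.
\end{lemma}

\begin{proof}
Let $Y$ be the set of sites of $\Lambda\setminus X$ adjacent to $X$, and put
$t_y=\beta\sum_{x\in X}J_{x-y}\le4\lambda$. Let $\mathcal I[f_y]$ be the
integral $Q(\Lambda\setminus X)$, with the factors of the bonds between $Y$ and
$X$ replaced by $\prod_{y\in Y}f_y(\sigma_y)$.

In $Q(\Lambda)$ restrict the spins of $X$ to $G$. The bonds from $y$ to $X$
then contribute at least $e^{-t_y}$, and at least $e^{-8}$ if $\sigma_y\in G$.
The remaining bonds touching $X$ contribute at least $e^{-C|X|}$. As
$|Y|\le C|X|$,
\[
Q(\Lambda)\ge e^{-C|X|}\,\nu(G)^{|X|}\;\mathcal I[e^{-t_y}+1_G].
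\]
On the other hand $Q(\Lambda\setminus X)=\mathcal I[f_y]$ with
$f_y(s)=e^{-t_y(1-\phi(\theta(s,o)))}$. By (\ref{well}), the set where
$\phi(\theta(s,o))>1/\lambda$ is a cap of radius at most $C\lambda\eps$. Cover
it by $m\le\lambda^C$ rotated copies $G_i$ of $G$. Then
$f_y\le e^4\sum_{i=1}^m(e^{-t_y}+1_{G_i})$. Expand the product over $y$, and in
each term use Lemma \ref{flat} to move the centres of all caps to $o$. We get
\[
Q(\Lambda\setminus X)\le(e^4m)^{|Y|}\;\mathcal I[e^{-t_y}+1_G],
\]
and the two bounds prove the lemma.
\end{proof}

\step{Step 3. Ordered regions of arbitrary shape.}

\begin{proposition}\label{key}
Let $O$ and $X$ be disjoint finite sets such that all neighbours of $O$ lie in
$O\cup X$. If $X$ has at most $k$ connected components, then
\[
\log Q(O)\le(\psi-\beta)|O|+\lambda k+C\lambda^{1/2}|X| .
\]
\end{proposition}

\begin{proof}
There is a translation-invariant Gibbs measure $\mu$ with
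$\EE(\mu)\ge1-\delta$. For it, $\mu(\phi_b)\ge1-\delta/j$ for every bond.
Since $e^{\lambda\phi}\le1+e^\lambda\phi$, Jensen's inequality and (\ref{well})
give, for $b=\{x,y\}$,
\[
\Ent(\{x,y\})-\Ent(\{x\})+\lambda\mu(\phi_b)
\le\sup_{\sigma_x}\log\int e^{\lambda\phi_b}\,\nu(d\sigma_y)\le C .
\]
The chain rule along a spanning forest of $X$ now shows that
\begin{equation}\label{entX}
\Ent(X)\le-\lambda|X|+\lambda k+C\lambda^{1/2}|X| .
\end{equation}

Place $m$ disjoint translates of $O\cup X$ in a large cube $B$, with $m/|B|$
bounded away from zero as $B$ grows. Let $U$ be the rest of $B$. There are no
bonds between different copies of $O$, nor between them and $U$. So Lemma
\ref{glue} gives
\begin{equation}\label{glued}
\log Q(B)\ge m\log Q(O)+\log Q(U)-m(\lambda+C\log\lambda)|X| .
\end{equation}
Let $X'$ consist of the copies of $X$ and of the sites outside $B$ adjacent to
$B$. All neighbours of $U$ lie in $U\cup X'$. By Lemma \ref{flat}, the DLR
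equation in $U$, and (\ref{shearer}),
\begin{align*}
\log Q(U)&\ge\int\log Q(U|\eta)\,\mu(d\eta)\\
&=\Ent(U\cup X')-\Ent(X')-\beta\sum_{b\cap U\ne\emptyset}J_b\,\mu(1-\phi_b)\\
&\ge\big(s(\mu)-\beta(1-\EE(\mu))\big)|U\cup X'|-m\Ent(X).
\end{align*}
The bracket equals $\psi-\beta$, and $|U\cup X'|=|B|-m|O|+o(|B|)$. Insert this
in (\ref{glued}). The terms $(\psi-\beta)|B|$ cancel. Dividing by $m$ and
letting $B$ grow, we obtain
\[
\log Q(O)\le(\psi-\beta)|O|+(\lambda+C\log\lambda)|X|+\Ent(X).
\]
Together with (\ref{entX}) this is the claim.
\end{proof}

\step{Step 4. Contours.}
The \emph{contours} of $\omega$ are the connected components of the set of
sites within distance $R$ of a mixed site. A full site is never adjacent to an
empty one. So, around a site outside all contours, the ball of radius $R$ is
entirely full or entirely empty. Let $\gamma$ be a finite contour and $D$ a
component of $\gamma^c$. Then $\partial D$ is $R$-connected and lies outside
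all contours. Hence its sites are all full or all empty, and we call this the
\emph{type} of $D$.

Call a union $\Gamma$ of contours \emph{admissible} if all other contours are
finite, their hulls miss $\Gamma$, and each site lies in finitely many of these
hulls. The maximal ones among these hulls are adjacent neither to each other
nor to $\Gamma$. Colour each of them by the type of its exterior, and colour
every remaining site of $\Gamma^c$ full or empty according to what it is.
Adjacent sites of $\Gamma^c$ then have the same colour, and sites adjacent to
$\Gamma$ are of the kind that their colour indicates. Let $O$ be the set
coloured full and $\Delta$ the set coloured empty. A cluster in $\Delta$ with
more than one site lies in one of the maximal hulls, so its own hull is in
$\Delta$.

\begin{lemma}\label{contour}
Let $\Lambda$ be simple and let $\Gamma$ be a finite set with $k$ components.
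Assume that
\begin{equation}\label{Udis}
Z^*(D)\le e^{\psi|D|+2|\partial D|}
\end{equation}
for all $D\subset\Lambda\setminus\Gamma$. Then the total weight of the
$\omega\subset\BB(\Lambda)$ for which $\Gamma$ is an admissible union of
contours is at most
\[
\exp\{\psi|\Lambda|+2|\partial\Lambda|-c_1\lambda|\Gamma|+2\lambda k\},
\]
where $c_1>0$ is a constant.
\end{lemma}

\begin{proof}
Fix the states of the bonds touching $\Gamma$, which can be done in at most
$C^{|\Gamma|}$ ways. This determines $O$ and $\Delta$. The set $O$ is finite
and $\partial O$ is full, so $O\subset\Lambda$ because $\Lambda$ is simple.

Let $F$ be the union of the balls of radius $R$ about the sites of $O$ adjacent
to $\Gamma$. All sites of $F$ are full. A ball that met $\Delta$ would contain
a site of $\partial\Delta$, which is empty, so $F\cap\Delta=\emptyset$. Put
$X=\Gamma\cup F$ and $O'=O\setminus F$. Then $|X|\le C|\Gamma|$, the set $X$
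has at most $k$ components, and all neighbours of $O'$ lie in $O'\cup X$. The
states of all bonds touching $X$ are now fixed. Those leading to $O'$ are open
and those leading to $\Delta$ are closed.

Let $\kappa$ be the number of components of $(X,\omega\cap\BB(X))$. We claim
that
\begin{equation}\label{count}
\chi(X)-\kappa\ge c|\Gamma|-k .
\end{equation}
For a contour $\gamma\subset\Gamma$, let $X_\gamma$ be the union of $\gamma$
and those of the balls whose centres are adjacent to $\gamma$. Let
$\kappa_\gamma$ be the number of components of
$(X_\gamma,\omega\cap\BB(X_\gamma))$. Then $\kappa\le\sum_\gamma\kappa_\gamma$
and $\chi(X)=\sum_\gamma\chi(\gamma)$. Define $\omega^\gamma$ by keeping the
states of the bonds touching $\gamma$, opening all bonds inside the components
of $\gamma^c$ of full type, and closing all others.

Every site of $X_\gamma$ is joined to $\gamma$ by an open path in $X_\gamma$.
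For a component $D$ of full type, the balls about the sites of $\partial D$
form a connected set of full sites. So two sites of $\gamma$ which are joined
in $\omega^\gamma$ are also joined by an open path in $X_\gamma$. Thus
$\kappa_\gamma$ is at most the number of clusters of $\omega^\gamma$ meeting
$\gamma$. At most one of these is infinite, and their sites outside $\gamma$
are full in $\omega^\gamma$. Applying (\ref{chi}) to the finite ones, we get
\[
\chi(\gamma)-\kappa_\gamma\ge\frac j{1+j}\sum_{x\in\gamma\text{ mixed}}\chi_x-1
\ge c|\gamma|-1,
\]
which proves (\ref{count}).

We now sum over the remaining bonds. Those in $\Delta$ contribute a factor of
at most $Z^*(\Delta\cap\Lambda)$, and
$|\partial(\Delta\cap\Lambda)|\le|\partial\Lambda|+C|\Gamma|$. For the bonds
touching $O'$ we drop all restrictions. By Lemma \ref{flat}, the integral over
the spins of $O'$ is then at most
$Q(O')\exp(\beta\sum_{b\cap O'\ne\emptyset}J_b)$, whatever the spins in $X$
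are. For the open bonds inside $X$ we use $v_b\le e^{\beta J_b}\phi_b$ and
(\ref{forest}). These two sets of bonds have total coupling
$|O'|+|X|-\chi(X)$. Altogether we get at most
\[
Z^*(\Delta\cap\Lambda)\;e^{\beta|O'|}Q(O')\;C^{|X|}
\exp\{(\beta-\lambda)(|X|-\chi(X))-\lambda(\chi(X)-\kappa)\}.
\]
Apply (\ref{Udis}), Proposition \ref{key} and (\ref{count}). Recall that
$\psi\ge0$ and $|\beta-\lambda|\le C\lambda^{1/2}\log\lambda$. The error terms
add up to at most $C\lambda^{1/2}(\log\lambda)|\Gamma|$, and are absorbed by
the gain $c\lambda|\Gamma|$.
\end{proof}

Put $m_0=\lceil4/c_1\rceil$. If all components of $\Gamma$ have at least $m_0$
sites, then $2\lambda k\le c_1\lambda|\Gamma|/2$.

\step{Step 5. Disordered regions of arbitrary shape.}
We do not know yet that the disordered phase is stable. The following lemma
uses the truncation method of Zahradn\'{\i}k \cite{Zah}; see also \cite{BI}.

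\begin{lemma}\label{induct}
There is $\tau=c\lambda$ such that every hull satisfies
\begin{equation}\label{drop}
z(V)\le e^{\psi|V|-3\tau|\partial V|},
\end{equation}
and (\ref{Udis}) holds for every finite $D$.
\end{lemma}

\begin{proof}
We use induction on the number of sites. First we deduce (\ref{drop}) from
(\ref{Udis}) for smaller sets. In a configuration contributing to $z(V)$ all
sites of $\partial V$ are mixed. If $|\partial V|<m_0$, then $|V|$ is bounded,
and (\ref{rough}) gives $z(V)\le e^{-c\lambda|\partial V|}$. Otherwise,
$\partial V$ is contained in a single contour $\gamma$. The other contours lie
in $V^\circ$ together with their hulls, so $\gamma$ is admissible. Lemma
\ref{contour} gives
\[
z(V)\le\sum_{\gamma\supset\partial V}e^{\psi|V|+2|\partial V|-c_1\lambda|\gamma|/2}
\le e^{\psi|V|-c_1\lambda|\partial V|/4}.
\]
These two bounds fix the choice of $\tau$.

Next we deduce (\ref{Udis}) from (\ref{drop}) for the hulls in $D$. For all
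hulls put $\hat K(V)=\min(K(V),e^{-\tau|\partial V|})$, and let
$\hat\psi=\psi_{\hat K}\le1$. As $0\le\hat K\le K$, we have
$a:=\psi-\hat\psi\ge0$. Call $V$ \emph{small} if $a(\diam V+1)\le1$, and
\emph{large} otherwise. For a small $V\subset D$ we have $a|V|\le|\partial V|$
by (\ref{geom}). Hence, by (\ref{surface}),
\[
K(V)\le\frac{z(V)}{\Xi(V^\circ;\hat K)}\le e^{a|V|+(C-3\tau)|\partial V|}
\le e^{-\tau|\partial V|},
\]
that is, $K(V)=\hat K(V)$. A hull inside a small hull is small. In the first
sum of (\ref{polymer}), fix the large hulls $V_i$ and put
$D'=D\setminus\bigcup V_i$. The small hulls contribute at most
$\Xi(D';\hat K)$, and $|\partial D'|\le|\partial D|+C\sum|\partial V_i|$.
Therefore
\begin{equation}\label{large}
Z^*(D)\le e^{\psi|D|+|\partial D|}
\sum_{\{V_i\}\text{ large, disjoint}}e^{-a|D'|}\prod_ie^{-2\tau|\partial V_i|}.
\end{equation}
If $a=0$ there are no large hulls and we are done. Otherwise let
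$\tilde K(V)=e^{-\tau|\partial V|}$ for large $V$ and $\tilde K(V)=0$ for small
$V$. Let $m$ be the least value of $|\partial V|$ for a large hull. Then
$\tilde\psi:=\psi_{\tilde K}$ satisfies
$0\le\tilde\psi\le e^{-\tau m/2}\le1/(Rm)<a$. By (\ref{surface}),
\[
e^{-a|D'|}\le e^{-\tilde\psi|D|}\prod_ie^{\tilde\psi|V_i|}
\le e^{-\tilde\psi|D|}\prod_ie^{C|\partial V_i|}\,\Xi(V_i^\circ;\tilde K).
\]
So the sum in (\ref{large}) is at most
$e^{-\tilde\psi|D|}\,\Xi(D;\tilde K)\le e^{|\partial D|}$.
\end{proof}

\step{Step 6. The jump.}
As in \cite{BK}, exponential estimates in a box will be transferred to
arbitrary Gibbs measures.

\begin{lemma}\label{dich}
An ergodic Gibbs measure $\mu$ at $\beta_t$ satisfies either
$\mu(\phi_b)\ge1-C\lambda^{-1}\log\lambda$ for all $b$, or
$\mu(\phi_b)\le C\lambda^{-1}\log\lambda$ for all $b$. In the second case there
is almost surely no infinite cluster.
\end{lemma}

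\begin{proof}
By (\ref{rough}) and (\ref{press}), the $P_B$-expectation of
$\exp\{c\lambda M(\omega)+\frac\beta2\sum_{b\in\omega}J_b(1-\phi_b)\}$ is at
most $\exp\{C|B|\log\lambda+o(|B|)\}$ for large cubes $B$. Now use
(\ref{compare}), Jensen's inequality and translation invariance. They show that
$\mu(0\text{ is mixed})$ and $\mu((1-\phi_b)1_{b\in\omega})$ are at most
$C\lambda^{-1}\log\lambda$. Also
$\mu(\phi_b1_{b\notin\omega})=\mu(\phi_be^{-\beta J_b\phi_b})\le1/(\beta j)$.
Thus
\begin{equation}\label{energy}
\mu(0\text{ is mixed})+|\mu(\phi_b)-\mu(b\in\omega)|\le C\lambda^{-1}\log\lambda .
\end{equation}

Let $\ell\ge Rm_0$. For $\omega\subset\BB(B)$ let $\Gamma_\ell$ be the union of
the contours of diameter at least $\ell$. It is admissible, and each of its
components meets $B$ and has at least $\ell/R$ sites. By Lemmas \ref{contour}
and \ref{induct},
$P_B(\Gamma_\ell=\Gamma)\le e^{o(|B|)-c_1\lambda|\Gamma|/2}$, uniformly in
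$\Gamma$. Hence
\[
P_B\big(e^{c_1\lambda|\Gamma_\ell|/4}\big)
\le\exp\Big\{o(|B|)+|B|\sum_{m\ge\ell/R}C^me^{-c_1\lambda m/4}\Big\}.
\]
Whether a site belongs to a contour of diameter at least $\ell$ depends only on
the bonds within distance $\ell+3R$ of it. So the same use of (\ref{compare})
and of Jensen's inequality gives
\[
\mu(0\text{ belongs to a contour of diameter}\ge\ell)\le e^{-c\lambda\ell}.
\]
Almost surely, then, all contours are finite. By the Borel-Cantelli lemma each
site lies in finitely many of their hulls. The probability that $0$ lies in
such a hull is at most
\[
C\mu(0\text{ is mixed})+\sum_{\ell\ge Rm_0}(2\ell+1)^de^{-c\lambda\ell}
\le C\lambda^{-1}\log\lambda .
\]
We see that $\Gamma=\emptyset$ is admissible, so that all of $\Z^d$ receives a
single colour. This colour is almost surely constant. Indeed, the joint law of
$(\sigma,\omega)$ is ergodic, being a factor of the product of $\mu$ with an
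i.i.d.\ field. The two colours give the two cases, by (\ref{energy}). If the
colour is empty, every cluster is a single site or lies in a finite hull.
\end{proof}

Recall that $\psi'_-(\beta_t)\le1-\delta\le\psi'_+(\beta_t)$, and that $\delta$
is much larger than $\lambda^{-1}\log\lambda$. It follows that \emph{both cases
of Lemma \ref{dich} occur}. This is the first-order transition, and part (d)
follows by convexity. Moreover $\psi'_+\le\frac12$ below $\beta_t$, so
(\ref{locate}) holds with $\frac12$ in place of $\delta$. This gives
$|\beta_t-\lambda|\le C\log\lambda$.

Take a measure $\mu$ of the second kind. By Jensen's inequality and
(\ref{shearer}), every finite $D$ satisfies
\[
\log Z(D)\ge\Ent(D)+\beta\sum_{b\in\BB(D)}J_b\,\mu(\phi_b)
\ge\psi|D|-C|\partial D|\log\lambda .
\]
We combine this for $D=V^\circ$ with (\ref{drop}) and with
$\psi\le C\log\lambda$, and find that
\begin{equation}\label{stable}
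K(V)\le e^{-2\tau|\partial V|}\qquad\text{for all hulls, at }\beta=\beta_t .
\end{equation}

\step{Step 7. Higher temperatures.}
Write $\beta=\beta_te^t$, with $t$ in the complex wedge
$\mathcal W=\{|\operatorname{Im}t|\le-\operatorname{Re}t\}$, and indicate the
dependence on $t$ by a subscript. For $V=V(S)$ put
\[
\pi_t(S)=w_t(S)\frac{Z_t(V\setminus S)}{Z_t(V^\circ)},\qquad\text{so that}\qquad
K_t(V)=\sum_{S:\,V(S)=V}\pi_t(S).
\]

\begin{lemma}\label{wedge}
For $t\in\mathcal W$ the denominators do not vanish, and
\[
|\pi_t(S)|\le e^{|S|\operatorname{Re}t/4}\,\pi_0(S),\qquad
|\partial_t\pi_t(S)|\le C\lambda|S|\,\pi_0(S).
\]
\end{lemma}

\begin{proof}
The weight $w(S)$ is a power series in $\beta$ with non-negative coefficients,
and has no term of order below $|S|-1$. Also
$\beta\partial_\beta v_b\le(1+\beta J_b)v_b$ for real $\beta$. Hence
\[
|w_t(S)|\le e^{(|S|-1)\operatorname{Re}t}w_0(S),\qquad
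|\partial_tw_t(S)|\le C\lambda|S|\,e^{(|S|-1)\operatorname{Re}t}w_0(S).
\]
We argue by induction on $|V|$. By the induction hypothesis, (\ref{stable}) and
(\ref{geom}), both $|K_t(V')|$ and $|\partial_tK_t(V')|$ are at most
$e^{-\tau|\partial V'|}$ for all hulls $V'\subset V^\circ$. So (\ref{mayer})
applies in $V^\circ$ and in $V\setminus S$. It gives
$\pi_t(S)=w_t(S)e^{-\ell(t)}$, where $\ell(t)$ is the sum of $\Phi(\CC)$ over
the Mayer terms in $V^\circ$ that meet $S$. A term contains at most $\|\CC\|$
hulls. Applying (\ref{mayer}) to the majorant $e^{-\tau|\partial V'|}$, we get
\[
|\ell'(t)|\le|S|\sup_{m\ge1}me^{-\tau m/2}\le|S|/8 .
\]
Therefore $|\ell(t)-\ell(0)|\le\frac{\sqrt2}8|S||\operatorname{Re}t|$. Since
$|S|-1\ge|S|/2$ and $\frac12-\frac{\sqrt2}8>\frac14$, both bounds follow, with
a constant $C$ that does not depend on the induction.
\end{proof}

Thus (\ref{stable}) holds throughout $\mathcal W$. The series (\ref{surface})
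for the pressure converges uniformly there, so $\psi$ is analytic on
$(0,\beta_t)$. From now on $\beta\in(0,\beta_t]$ is real, the case $\beta=0$
being trivial.

\step{Step 8. The disordered state.}
Let $\Lambda$ be simple and $I\subset\Lambda$. Among the maximal hulls of the
clusters, let $\VV$ be the family of those which meet $I$, and let $I_\VV$ be
their union with $I$. By (\ref{polymer}) and (\ref{mayer}),
\begin{equation}\label{local}
P_\Lambda(\VV)=\frac{Z^*(\Lambda\setminus I_\VV)}{Z^*(\Lambda)}\prod_{V\in\VV}z(V)
=\exp\Big\{-\sum_{\CC\subset\Lambda,\ \CC\cap I_\VV\ne\emptyset}\Phi(\CC)\Big\}\prod_{V\in\VV}z(V).
\end{equation}
Given $\VV$, the spins in its different hulls and at the remaining sites of $I$
are independent. Their laws do not depend on $\Lambda$, and at the remaining
sites the law is $\nu$.

Since $Z^*(\Lambda)\ge Z^*(\Lambda\setminus V)Z(V^\circ)$, a given $V$ is a
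maximal hull with probability at most $K(V)$. So, outside an event of
probability $|I|e^{-c\lambda r}$, all hulls of $\VV$ have diameter at most
$r/3$. For such $\VV$, the Mayer terms of diameter at least $r/3$ contribute at
most $|I|(r+1)^de^{-\tau r/(6R)}$ to the exponent in (\ref{local}).

Taking $r=\dist(I,\Lambda^c)$, we see that the measures $P_\Lambda$ have a
limit $\mu^\dis_\beta$ as $\Lambda$ increases to $\Z^d$ through simple sets,
and that
\begin{equation}\label{conv}
|P_\Lambda(f)-\mu^\dis_\beta(f)|\le C\|f\|_\infty|I|\,e^{-c\lambda\dist(I,\Lambda^c)} .
\end{equation}
The limit is a translation-invariant Gibbs measure. Next take $r=\dist(I,I')$,
and consider families $\VV$ for $I$ and $\VV'$ for $I'$ whose hulls have
diameter at most $r/3$. By (\ref{local}), their joint probability is the
product of their probabilities times $\exp\sum\Phi(\CC)$. This sum runs over
the terms that meet both $I_\VV$ and $I'_{\VV'}$, and these have diameter at
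least $r/3$. The covariance bound follows, and with it ergodicity. Finally,
taking $I=b$ gives $\mu^\dis_\beta(\phi_b)\le2\sum_{V\ni0}K(V)+Ce^{-\lambda}\le\eps^c$.
This proves (a).

Now let $\mu$ be any measure satisfying the DLR equation in $B_N$. Let $T$ be
the union of $B_N^c$ and the clusters meeting it. Then $T^c$ is simple, and
given $T$ the law inside $T^c$ is $P_{T^c}$. For $I\subset B_L\subset B_N$,
(\ref{conv}) therefore gives
\begin{equation}\label{decouple}
|\mu(f)-\mu^\dis_\beta(f)|\le C\|f\|_\infty
\Big(\mu(B_L\leftrightarrow B_N^c)+|I|\,e^{-c\lambda\dist(I,B_L^c)}\Big),
\end{equation}
where $\leftrightarrow$ means connection by an open path. Let $N\to\infty$ and
then $L\to\infty$. We conclude that a Gibbs measure without infinite clusters
equals $\mu^\dis_\beta$. With Lemma \ref{dich} this proves (c).

\step{Step 9. Uniqueness.}
Fix $\beta<\beta_t$ and put $\alpha=\frac14\log(\beta_t/\beta)>0$. By Lemma
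\ref{wedge} and (\ref{stable}), $\sum_{S\ni0}e^{\alpha|S|}\pi(S)\le1$.

Let $\Lambda$ be simple and $Y\subset\partial\Lambda$. Different clusters
$S_1,\dots,S_m$ which meet $\partial\Lambda$ and are not single sites have
disjoint hulls $V_i$. Since
$Z(\Lambda)\ge Z(\Lambda\setminus\bigcup V_i)\prod Z(V_i^\circ)$, they occur
together with $P_\Lambda$-probability at most $\prod\pi(S_i)$. So the number
$n_Y$ of sites in the clusters meeting $Y$ satisfies
\begin{equation}\label{moment}
P_\Lambda(e^{\alpha n_Y})\le(2e^\alpha)^{|Y|}.
\end{equation}

Let $\mu$ satisfy the DLR equation in $B_{2L}$. For $L\le r\le2L$, let $T_r$
consist of $B_{2L}^c$ and the sites joined to it by open paths outside $B_r$.
The set $\Lambda_r=T_r^c$ is simple. Let $Y_r$ be the set of sites of $B_r$
adjacent to $T_r$. Let $n_r$ be the number of sites in the clusters of
$\omega\cap\BB(\Lambda_r)$ that meet $Y_r$. Condition on $T_r$ and on its
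spins. The bonds from $T_r$ to $\Lambda_r\setminus B_r$ are closed, and those
from $T_r$ to $B_r$ are unrestricted. So the conditional law in $\Lambda_r$ has
density at most $e^{2\beta|Y_r|}$ relative to $P_{\Lambda_r}$. By
(\ref{moment}) there is a constant $C_\beta$ such that, for every $u>0$,
\begin{equation}\label{good}
n_r\le C_\beta|Y_r|+u\qquad\text{for all }r\in[L,2L]
\end{equation}
outside an event of probability $(L+1)e^{-\alpha u}$.

Put $s_r=\sum_{r'=L}^r|Y_{r'}|$. If $r'\le r-R$, each $y\in Y_{r'}$ is adjacent
to some $x\in T_{r'}\cap B_r$. Follow an open path from $B_{2L}^c$ to $x$. When
it leaves $T_r$ for the last time it enters $Y_r$, so $x$ is counted in $n_r$.
Each $x$ arises from a bounded number of pairs $(r',y)$. Hence
$s_{r-R}\le C_2n_r$ for a constant $C_2$. We choose $u=L/(4C_2)$.

Suppose that (\ref{good}) holds and that $B_L\leftrightarrow B_{2L}^c$. Then no
$Y_r$ is empty, so $s_{r-R}\ge L/2=2C_2u$ for $r\ge3L/2+R$. For these $r$ we
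get $|Y_r|\ge s_{r-R}/(2C_2C_\beta)$, and thus
\[
s_r\ge\Big(1+\frac1{2C_2C_\beta}\Big)s_{r-R}.
\]
This makes $s_{2L}$ exponentially large in $L$, whereas
$s_{2L}\le(L+1)|B_{2L}|$. For $L\ge L_0(\beta)$ that is impossible, and so
\[
\mu(B_L\leftrightarrow B_{2L}^c)\le(L+1)\,e^{-\alpha L/(4C_2)} .
\]
By (\ref{decouple}), this proves (b) and completes the proof of the Theorem.
\hfill$\square$

\bigskip
\noindent\textbf{Generalisations:}

\smallskip
1) We did not ask the couplings to be invariant under lattice rotations or
coordinate reflections. After a linear change of coordinates, the Theorem thus
applies to the triangular, face-centred cubic and body-centred cubic lattices,
with any additional ferromagnetic bonds of finite range.

\smallskip
2) The Theorem also holds for liquid-crystal potentials, which are not
monotone. Let $\phi$ be a polynomial in $\cos\theta$ with non-negative
coefficients and $\phi(0)=1$. Assume (\ref{well}) and $|\phi'|\le1/\eps$. This
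covers the potentials $\cos^{2p}\theta$ and $(\frac12(1+\cos^2\theta))^p$ of
\cite{ES3,ES2}, for large integers $p$ and with $\eps$ of order $p^{-1/2}$.

Monotonicity was used only for the inequality $Q(\Lambda|\eta)\le Q(\Lambda)$
and for Lemma \ref{glue}. To get the former, expand all exponentials in scalar
products and integrate the spins one at a time. The $\nu_0$-integral of
$\prod_i(s\cdot\xi_i)$ over $s$ is a non-negative multiple of the sum over
pairings of $\prod(\xi_i\cdot\xi_{i'})$. We end up with a series with
non-negative coefficients in the scalar products of the boundary spins and $o$,
and this is maximal when they all equal $1$. Lemma \ref{glue} is now immediate,
because moving the spins of $X$ from $o$ to points of $G$ changes each $\phi_b$
by at most $2/\lambda$.

\section{Conclusions and Comments}

The first-order transition of narrow-well models does not depend on Reflection
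Positivity. It occurs for all ferromagnetic couplings of finite range once the
well is narrow enough, and it persists in a bounded field. No other transition
precedes it on cooling: one analytic phase extends down to the transition
temperature, and arrives there with a correlation length of order at most
$1/\log(1/\eps)$.

The chessboard estimate compares a pattern with its periodic repetition by
reflections. Proposition \ref{key} compares a region with its complement
instead, and for this translation invariance is enough. The price is a
ferromagnetic assumption, namely that constant boundary conditions are the most
favourable ones.

We have not classified the ordered states. Their number, the decay of their
correlations and the presence of a magnetisation are not determined by our
argument. Neither do we exclude further transitions at $\beta>\beta_t$,
although by (d) their jumps in $\EE$ can add up to at most
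$C\lambda^{-1}\log\lambda$. As in the RP proofs, the well has to be very
narrow, and we have not estimated $\eps_0$.

\begin{thebibliography}{99}
\small
\bibitem{AC} K.~Alexander and L.~Chayes, Non-perturbative criteria for Gibbsian
uniqueness, Commun. Math. Phys. 189 (1997), 447--464.
\bibitem{BT} A.~Baernstein and B.~A.~Taylor, Spherical rearrangements,
subharmonic functions, and $*$-functions in $n$-space, Duke Math. J. 43 (1976),
245--268.
\bibitem{BK} M.~Biskup and R.~Koteck\'y, Forbidden gap argument for phase
transitions proved by means of chessboard estimates, Commun. Math. Phys. 264
(2006), 631--656.
\bibitem{BGH} H.~W.~J.~Bl\"ote, W.~Guo and H.~J.~Hilhorst, Phase transition in
a two-dimensional Heisenberg model, Phys. Rev. Lett. 88 (2002), 047203.
\bibitem{BI} C.~Borgs and J.~Z.~Imbrie, A unified approach to phase diagrams in
field theory and statistical mechanics, Commun. Math. Phys. 123 (1989),
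305--328.
\bibitem{BS} A.~Burchard and M.~Schmuckenschl\"ager, Comparison theorems for
exit times, Geom. Funct. Anal. 11 (2001), 651--692.
\bibitem{CGFS} F.~R.~K.~Chung, R.~L.~Graham, P.~Frankl and J.~B.~Shearer, Some
intersection theorems for ordered sets and graphs, J. Combin. Theory A 43
(1986), 23--37.
\bibitem{DZ} R.~L.~Dobrushin and M.~Zahradn\'{\i}k, Phase diagrams for
continuous-spin models: an extension of the Pirogov-Sinai theory, in:
Mathematical Problems of Statistical Mechanics and Dynamics, Reidel, 1986.
\bibitem{DSS} E.~Domany, M.~Schick and R.~H.~Swendsen, First-order transition
in an $xy$ model with nearest-neighbor interactions, Phys. Rev. Lett. 52
(1984), 1535--1538.
\bibitem{EdS} R.~G.~Edwards and A.~D.~Sokal, Generalization of the
Fortuin-Kasteleyn-Swendsen-Wang representation and Monte Carlo algorithm, Phys.
Rev. D 38 (1988), 2009--2012.
\bibitem{ES1} A.~C.~D.~van Enter and S.~B.~Shlosman, First-order transitions
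for $n$-vector models in two and more dimensions; rigorous proof,
arXiv:cond-mat/0205455.
\bibitem{ES2} A.~C.~D.~van Enter and S.~B.~Shlosman, Provable first-order
transitions for liquid crystal and lattice gauge models with continuous
symmetries, arXiv:cond-mat/0306362.
\bibitem{ES3} A.~C.~D.~van Enter and S.~B.~Shlosman, First-order transitions
for very nonlinear sigma models, arXiv:cond-mat/0506730.
\bibitem{FV} S.~Friedli and Y.~Velenik, Statistical Mechanics of Lattice
Systems, Cambridge University Press, 2017.
\bibitem{Geo} H.-O.~Georgii, Gibbs Measures and Phase Transitions, de Gruyter,
1988.
\bibitem{KP} R.~Koteck\'y and D.~Preiss, Cluster expansion for abstract polymer
models, Commun. Math. Phys. 103 (1986), 491--498.
\bibitem{KS} R.~Koteck\'y and S.~B.~Shlosman, First-order phase transitions in
large entropy lattice models, Commun. Math. Phys. 83 (1982), 493--515.
\bibitem{LMMRS} L.~Laanait, A.~Messager, S.~Miracle-Sol\'e, J.~Ruiz and
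S.~Shlosman, Interfaces in the Potts model I, Commun. Math. Phys. 140 (1991),
81--91.
\bibitem{Mar} D.~H.~Martirosian, Translation invariant Gibbs states in the
$q$-state Potts model, Commun. Math. Phys. 105 (1986), 281--290.
\bibitem{Mor} C.~Morpurgo, Sharp inequalities for functional integrals and
traces of conformally invariant operators, Duke Math. J. 114 (2002), 477--553.
\bibitem{Tim} \'A.~Tim\'ar, Boundary-connectivity via graph theory, Proc. Amer.
Math. Soc. 141 (2013), 475--480.
\bibitem{Wol} U.~Wolff, Collective Monte Carlo updating for spin systems, Phys.
Rev. Lett. 62 (1989), 361--364.
\bibitem{Zah} M.~Zahradn\'{\i}k, An alternate version of Pirogov-Sinai theory,
Commun. Math. Phys. 93 (1984), 559--581.
\end{thebibliography}

\end{document}
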